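\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lip}{\mathsf{Lip}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inner}[2]{\langle}{\rangle}{#1,#2}

\title{Active Single-Index Regression by Sampling Only the Cross Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of In, Li, Tai and Wu: for every $p\geq1$, single-index $\ell_p$-regression with an unknown $1$-Lipschitz link function admits a $(1+\eps)$-approximation from $O(d^{1\vee p/2}/\eps^{p\vee2}\cdot\poly\log n)$ non-adaptive label queries. The algorithm computes the label-free part of the loss exactly and samples only a clipped cross term. Its analysis rests on one Gaussian comparison and uses no covering numbers, entropy integrals, subspace embeddings or bootstrapping. The nearly matching lower bound for $p>2$ is also reproved with a simpler instance, and $\Omega(\log n)$ queries are shown to be necessary when the link function is unknown.
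\end{abstract}

\section{Introduction}

In $\ell_p$-regression, one is given $A\in\R^{n\times d}$ and $b\in\R^n$ and minimizes $\norm{Ax-b}_p$. In the \emph{active} version, $A$ is available for free, while each entry of $b$ costs one query. The number of queries needed for a $(1+\eps)$-approximation is well understood~\cite{CP19,CD21,PPP21,MMWY22}, and the standard method is to sample rows according to the Lewis weights of $A$~\cite{Lewis78,CP15}.

The \emph{single-index model} passes each entry of $Ax$ through a link function. Let $\lip_1$ be the class of $1$-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. The problem is to minimize
\[
F(f,x):=\norm{f(Ax)-b}_p^p
\]
over $x\in\R^d$ and, when the link function is unknown, over $f\in\lip_1$. A purely multiplicative guarantee requires exponentially many queries in $d$~\cite{GHM23}. One therefore asks for $(\hat f,\hat x)$ with
\begin{equation}\label{eqn:goal}
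F(\hat f,\hat x)\leq(1+\eps)F(f^*,x^*)+\eps\norm{Ax^*}_p^p,
\end{equation}
where $(f^*,x^*)$ is optimal. As in~\cite{LT25,ILTW26}, ties between optimal solutions are broken by minimizing $\norm{Ax^*}_p$.

For a known link function, Gajjar, Hegde and Musco~\cite{GHM23} treated $p=2$ with a constant in place of $1+\eps$, and Huang et al.~\cite{HLST24} treated general $p$. Gajjar et al.~\cite{GTX24} obtained a constant factor for $p=2$ from $O(d/\eps^2\cdot\poly\log n)$ queries, even for an unknown link function. Li and Tai~\cite{LT25} achieved \eqref{eqn:goal} for a known link function and all $p\geq 1$, using $\tilde O(d^{1\vee p/2}/\eps^{p\vee2})$ queries.

In, Li, Tai and Wu~\cite{ILTW26} extended the last result to unknown link functions, and theirs is the only proof we know of. It splits rows and divides the coordinates into three classes. The main class is handled by two Dudley integrals, one taken from~\cite{LT25} and one bounded through a new covering lemma for $\lip_1$. The resulting estimate is then bootstrapped for about $\log\log(1/\eps)$ rounds, and $p=1$ requires an additional argument.

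\subsection{Our Results}

Our main contribution is a self-contained proof of their theorem that needs none of these steps.

\begin{theorem}[\cite{ILTW26}; informal version of Theorem~\ref{thm:upper}]
For every constant $p\geq1$, there is an algorithm that makes $O(d^{1\vee p/2}/\eps^{p\vee2}\cdot\poly\log n)$ non-adaptive queries to $b$ and, with probability at least $0.9$, finds $(\hat f,\hat x)\in\lip_1\times\R^d$ satisfying \eqref{eqn:goal}.
\end{theorem}

The outside results we use are the existence of Lewis weights and three textbook facts about Gaussian variables, all stated in Section~\ref{sec:prelim}. Much of the simplification comes from changing the objective that the algorithm minimizes, so we make no claim about the particular estimator of~\cite{ILTW26}. As in that work, we count queries and assume that the final nonconvex minimization can be carried out. The exponent of $\log n$ is unspecified there; ours is explicit but not optimized.

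We also shorten the proof of the other result of~\cite{ILTW26}.

\begin{theorem}[\cite{ILTW26}; informal version of Theorem~\ref{thm:lower}]
If $p>2$, $\eps$ is small and $d\gtrsim\log(d/\eps)$, then achieving \eqref{eqn:goal} takes $\Omega\big(d^{p/2}/(\eps^p\log^{p/2}(d/\eps))\big)$ queries, even with adaptivity and a known link function.
\end{theorem}

Finally, it is asked in~\cite{ILTW26} whether the dependence on $n$ can be removed from the upper bound. Proposition~\ref{prop:logn} shows that it cannot: $\Omega(\log n)$ queries are needed already for $d=1$ and constant $\eps$.

\subsection{Technique Overview}

\paragraph{Upper Bound.}
The loss of a prediction $u$ on a label $y$ can be written as
\begin{equation}\label{eqn:split}
\abs{u-y}^p=\abs{u}^p+\abs{y}^p+\phi(u,y),
\end{equation}
which defines the \emph{cross term} $\phi$. The first term needs no labels, and the second does not affect the minimizer. Earlier algorithms sample the whole loss, so their analyses must show that sampling preserves $\norm{f(Ax)}_p^p$. That task contains the $\ell_p$ subspace embedding problem. We sample only $\phi$ and avoid it.

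When $\abs{u}$ exceeds about $\abs{y}/\eps$, the cross term is at most $\eps\abs{u}^p$, so we may clip $u$ at that level. On the relevant range, the clipped cross term has a Lipschitz constant in $u$ that is controlled by the label and does not depend on $\eps$ (Lemma~\ref{lem:cross}). One application of the Sudakov--Fernique inequality then removes both the cross term and the unknown link function (Lemma~\ref{lem:contraction}). What remains is linear in $x$ and is bounded by Cauchy--Schwarz (Lemma~\ref{lem:linear}). The resulting error is $\eps(\norm{b}_p^p+\norm{Ax}_p^p)$ for all $(f,x)$ at once. The regularizer $\eps\norm{Ax}_p^p$ cancels the second part, so we never need to bound $\norm{A\hat x}_p$, which was the purpose of bootstrapping.

Several ingredients have earlier sources. The regularizer is from~\cite{GTX24,LT25}, and estimating the loss only up to a term independent of the solution is standard in active regression~\cite{CD21,PPP21,MMWY22}. Computing a known term exactly is the method of control variates; for linear least squares it appears as quasi-regression~\cite{AO01}. Gaussian comparison is applied to composite classes in~\cite{BM02}. Bounds of the type in Lemma~\ref{lem:contraction} were proved by Maurer~\cite{Maurer} using majorizing measures and by Golowich, Rakhlin and Shamir~\cite[Theorem~4]{GRS18} using covering numbers. Our proof uses instead the binary expansion from the classical Rademacher--Menshov argument, and it measures $f(t)$ relative to $\abs{t}$, as do~\cite{GTX24,ILTW26}. The case $p\leq2$ of Lemma~\ref{lem:linear} adapts the projection argument for $\ell_1$ of Talagrand~\cite{Tal90}; see also~\cite[Section~8]{CP15} and~\cite{CD21}.

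\paragraph{Lower Bound.}
We keep the strategy of~\cite{ILTW26}: one large label is hidden among nearly orthogonal rows, and a good solution yields a short list containing its position. We replace their ReLU by a shifted copy of the bounded ramp used in~\cite{LT25}. An optimal solution can then be written down, which removes the need for anchor rows and for a separate lemma bounding $\norm{Ax^*}_p$. The $\Omega(\log n)$ bound uses the fact that a Lipschitz function can take independent signs at geometrically separated scales.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $a\vee b=\max\{a,b\}$ and $L=\ln(3n)$, and we set $0^0=1$. The rows of $A$ are $a_1^\top,\dots,a_n^\top$. Constants hidden by $\lesssim$, $O$ and $\Omega$ depend only on $p$. The letters $g_1,g_2,\dots$ denote independent standard Gaussian variables, independent of everything else. Note that $\abs{f(t)}\leq\abs{t}$ for $f\in\lip_1$.

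A zero row of $A$ adds the same nonnegative amount to every value of $F$ and can be deleted. The problem depends on $A$ only through its column space. We therefore assume in the upper bound that $A$ has rank $d\geq1$ and no zero rows.

\paragraph{Lewis weights.}
For every $p\geq1$, there are $w_1,\dots,w_n>0$, the \emph{$\ell_p$-Lewis weights} of $A$, such that $w_i^{2/p}=a_i^\top\Sigma^{-1}a_i$, where $\Sigma=\sum_jw_j^{1-2/p}a_ja_j^\top$~\cite{Lewis78,CP15}. Put $v_i=w_i^{-1/p}\Sigma^{-1/2}a_i$. After replacing $A$ by $A\Sigma^{-1/2}$, we have
\begin{equation}\label{eqn:lewis}
a_i=w_i^{1/p}v_i,\qquad\norm{v_i}_2=1,\qquad\sum_{i}w_iv_iv_i^\top=I_d,\qquad\sum_iw_i=d.
\end{equation}

\paragraph{Gaussian processes.}
We use the following standard facts; see~\cite{LT91,Ver18}.
\begin{enumerate}[label=(G\arabic*),itemsep=2pt]
\item\label{G:sym} (Symmetrization) If $i_1,\dots,i_m$ are i.i.d.\ in $[n]$ and $\varphi$ ranges over a uniformly bounded class of real functions on $[n]$, then
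\[
\E\sup_\varphi\abs[\Big]{\sum_k\big(\varphi(i_k)-\E\varphi(i_k)\big)}\leq\sqrt{2\pi}\,\E\sup_\varphi\abs[\Big]{\sum_kg_k\varphi(i_k)}.
\]
\item\label{G:SF} (Sudakov--Fernique) If two separable centred Gaussian processes satisfy $\E(X_s-X_t)^2\leq\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup_tX_t\leq\E\sup_tY_t$.
\item\label{G:max} The largest absolute value among $n$ standard Gaussian variables, not necessarily independent, has expectation at most $\sqrt{2\ln(2n)}$.
\end{enumerate}

\section{Upper Bound}\label{sec:upper}

Fix $\eps\in(0,1)$ and let $\kappa=p2^{p+2}$. With $\phi$ as in \eqref{eqn:split}, define the \emph{clipped cross term}
\[
h(u,y):=\phi(\bar u,y),\qquad\text{where $\bar u$ is the point of $\big[-\kappa\abs{y}/\eps,\ \kappa\abs{y}/\eps\big]$ nearest to $u$.}
\]
Then $h(0,y)=h(u,0)=0$ and $h(\lambda u,\lambda y)=\lambda^ph(u,y)$ for $\lambda>0$. For two vectors of equal length, let $H(u,y)=\sum_ih(u_i,y_i)$. Given a sampling matrix $S$, our substitute for $F(f,x)-\norm{b}_p^p$ is
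\[
\hat F(f,x):=\norm{f(Ax)}_p^p+H(Sf(Ax),Sb).
\]
It depends on $b$ only through $Sb$. Algorithm~\ref{alg:main} minimizes it, with a regularizer, over a class $\cF\subseteq\lip_1$. The unknown-link problem is the case $\cF=\lip_1$.

\begin{algorithm}[ht]
\caption{Active Regression with a Sampled Cross Term}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a matrix $A$, query access to $b$, a class $\cF$, an accuracy $\eps$, a sample size $m$
\STATE Draw $i_1,\dots,i_m\in[n]$ independently, with $\Pr[i_k=i]=w_i/d$
\STATE Let $S\in\R^{m\times n}$ have $k$-th row $\lambda_ke_{i_k}^\top$, where $\lambda_k=(d/(mw_{i_k}))^{1/p}$
\STATE Query $b_{i_1},\dots,b_{i_m}$
\STATE Return a minimizer $(\hat f,\hat x)$ of $\hat F(f,x)+\eps\norm{Ax}_p^p$ over $\cF\times\R^d$
\end{algorithmic}
\end{algorithm}

By homogeneity, fixed vectors $u,y\in\R^n$ satisfy $\E H(Su,Sy)=H(u,y)$ and $\E\norm{Su}_p^p=\norm{u}_p^p$. The analysis consists of the following error bound.

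\begin{theorem}\label{thm:error}
For every $p\geq1$ there is $C_p\geq1$ such that the following holds. If $(C_p\sqrt d\,L^{9/2}/\eps)^{p\vee2}\leq m\leq n$, then with probability at least $0.9$,
\begin{equation}\label{eqn:error}
\abs[\big]{\hat F(f,x)+\norm{b}_p^p-F(f,x)}\leq\eps\big(\norm{b}_p^p+\norm{Ax}_p^p\big)\qquad\text{for all }(f,x)\in\lip_1\times\R^d.
\end{equation}
\end{theorem}

Appendices~\ref{sec:cross} to~\ref{sec:linear} prove one lemma each, and Appendix~\ref{sec:error} combines them to prove Theorem~\ref{thm:error}. The main theorem follows at once.

\begin{theorem}\label{thm:upper}
Let $p\geq1$ be a constant, $A\in\R^{n\times d}$, $b\in\R^n$ and $\eps\in(0,1)$. Let $\cF$ be $\lip_1$, or any nonempty subset of it that is closed under pointwise limits. There is a randomized algorithm that makes
\[
O\left(\frac{d^{1\vee\frac p2}}{\eps^{p\vee2}}\,(\ln 3n)^{\frac92(p\vee2)}\right)
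\]
non-adaptive queries to $b$ and returns $(\hat f,\hat x)\in\cF\times\R^d$ such that, with probability at least $0.9$,
\[
F(\hat f,\hat x)\leq(1+\eps)F(f,x)+\eps\norm{Ax}_p^p\qquad\text{for all }(f,x)\in\cF\times\R^d.
\]
In particular, \eqref{eqn:goal} holds.
\end{theorem}

\begin{proof}
Let $m=\lceil(C_p\sqrt d\,L^{9/2}/\eps)^{p\vee2}\rceil$. If $m>n$, read all of $b$ and minimize $F(f,x)+\eps\norm{Ax}_p^p$, which gives the guarantee directly. Otherwise, run Algorithm~\ref{alg:main}. Both minima are attained: the objectives are continuous, they tend to infinity with $\norm{Ax}_p$ uniformly in $f$ (each $h(\cdot,y)$ is bounded), and $\cF$ is compact under locally uniform convergence.

Suppose that \eqref{eqn:error} holds. Applying it at $(\hat f,\hat x)$, using minimality, and applying it again at $(f,x)$, we get
\begin{align*}
F(\hat f,\hat x)&\leq\hat F(\hat f,\hat x)+\eps\norm{A\hat x}_p^p+(1+\eps)\norm{b}_p^p\\
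&\leq\hat F(f,x)+\eps\norm{Ax}_p^p+(1+\eps)\norm{b}_p^p\\
&\leq F(f,x)+2\eps\big(\norm{b}_p^p+\norm{Ax}_p^p\big).
\end{align*}
The triangle inequality gives $\norm{b}_p^p\leq2^{p-1}(F(f,x)+\norm{Ax}_p^p)$. Hence the last line is at most $F(f,x)+2^{p+1}\eps(F(f,x)+\norm{Ax}_p^p)$, and it remains to replace $\eps$ by $\eps/2^{p+1}$.
\end{proof}

The formal statement in~\cite[Theorem~3.2]{ILTW26} also mentions a diagonal matrix $\Lambda$. It records their row-splitting step, which leaves the objective unchanged. Theorem~\ref{thm:upper} applies to every $A$ directly and needs no such hypothesis.

\section{Lower Bound}\label{sec:lower}

\paragraph{Basic Setup.}
Let $p>2$, $0<\eps\leq2^{-2p-2}$ and $d\geq256p\ln(d/\eps)$. Set
\[
B=\frac{2^{-2p-1}}{\eps}\geq2,\qquad\tau=\sqrt{\frac{4p\ln(d/\eps)}{d}}\leq\frac18,\qquad N=\big\lfloor(B/\tau)^p\big\rfloor\leq(d/\eps)^p.
\]
By Hoeffding's inequality, two independent uniform vectors in $\{\pm d^{-1/2}\}^d$ have inner product larger than $\tau$ in absolute value with probability at most $2e^{-d\tau^2/2}\leq2N^{-2}$. A union bound gives unit vectors $z_1,\dots,z_N$ with $\abs{\inner{z_i}{z_j}}\leq\tau$ for $i\neq j$. Let these be the rows of $A$. Take the known link function $f(t)=\min\{(t-1)\vee0,\,1\}$, and define
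\[
J(x)=\{j\in[N]:f(\inner{z_j}{x})\geq1/2\}.
\]

\begin{lemma}\label{lem:list}
If $b=Be_i$ and $\hat x$ satisfies \eqref{eqn:goal} with $\hat f=f^*=f$, then $i\in J(\hat x)$ and $\abs{J(\hat x)}\leq N/5$.
\end{lemma}

\begin{proof}
Since $f\leq1$ and $f(2Az_i)=e_i$, the point $2z_i$ is optimal, with value $(B-1)^p$. Thus $\norm{Ax^*}_p^p\leq2^p(1+N\tau^p)\leq2^{p+1}B^p$, and \eqref{eqn:goal} gives
\[
F(f,\hat x)\leq(B-1)^p+2^{p+2}\eps B^p=(B-1)^p+(B/2)^{p-1}\leq(B-\tfrac12)^p.
\]
The last step is the mean value theorem together with $B-1\geq B/2$. The $i$-th residual is therefore at most $B-\frac12$, so $i\in J(\hat x)$. Every other index in $J(\hat x)$ contributes at least $2^{-p}$ to the loss. Hence $\abs{J(\hat x)}\leq1+(2B)^p$, which is at most $N/5$ because $N\geq16(2B)^p-1$.
\end{proof}

\begin{theorem}\label{thm:lower}
In the setup above, let $b=Be_i$ with $i$ uniform in $[N]$. Every algorithm, possibly adaptive and randomized, that satisfies \eqref{eqn:goal} for the known link function $f$ with probability at least $4/5$ makes at least
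\[
\frac{3N}{5}=\Omega\left(\frac{d^{p/2}}{\eps^p(\log(d/\eps))^{p/2}}\right)
\]
queries in the worst case.
\end{theorem}

\begin{proof}
By averaging, we may fix the random bits. Run the algorithm on $b=0$, and let $Q$ be the set of queried indices and $x_0$ the output. For $i\notin Q$, the output on $Be_i$ is also $x_0$. By Lemma~\ref{lem:list}, the single point $x_0$ is correct for at most $N/5$ values of $i$. Hence $4N/5\leq\abs{Q}+N/5$.
\end{proof}

\paragraph{Dependence on $n$.}
For a known link function, the number of queries can be made independent of $n$~\cite{LT25}. This fails for an unknown one.

\begin{proposition}\label{prop:logn}
Let $p\geq1$ and $0<\eps<2^{-p-3}$. For all sufficiently large $n$, there is $A\in\R^{n\times1}$ such that any algorithm for the unknown-link problem that satisfies \eqref{eqn:goal} with probability greater than $1/2$ for every $b$ makes $\Omega(\log n)$ queries in the worst case.
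\end{proposition}

\begin{proof}
For $j\in[k]$, let $A$ have a block of $\lceil3^{pj}\rceil$ entries equal to $3^{-j}$. We can take $k=\Omega(\log n)$ and pad $A$ and $b$ with zeros. Give every row of block $j$ the label $\theta_j3^{-j}/2$, where the $\theta_j$ are independent uniform signs. The piecewise linear function through the origin and the points $(3^{-j},\theta_j3^{-j}/2)$ has slopes of absolute value at most $(\frac12+\frac16)/\frac23=1$. So the optimum is $0$, it is attained at $x=1$, and \eqref{eqn:goal} requires a loss of at most $2\eps k$.

Suppose that the algorithm makes at most $k/2$ queries. Conditioned on its random bits and the answers it receives, at least $k/2$ of the signs are still independent and uniform. The prediction is constant on each block, so for at least one of the two values of $\theta_j$, block $j$ costs at least $2^{-p}$. With probability at least $1/2$, at least half of the unseen signs take such a value. The loss is then at least $2^{-p-2}k>2\eps k$.
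\end{proof}

\appendix

\section{Bounds on the Clipped Cross Term}\label{sec:cross}

For $y\in\R$, let $c(y)=\abs{y}^{p-1}$ if $p\leq2$, and $c(y)=\abs{y}^{p-1}+\abs{y}^{p/2}$ if $p>2$.

\begin{lemma}\label{lem:cross}
The following hold for all $u,y\in\R$ and $r\geq1$.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item $\abs{h(u,y)-\phi(u,y)}\leq\frac\eps2\abs{u}^p$.
\item $\abs{h(u,y)}\lesssim\eps^{1-p}\abs{y}^p$.
\item The function $h(\cdot,y)$ is $O(r^{p-1}c(y))$-Lipschitz on $\R$ if $p\leq2$, and on $[-\eps r,\eps r]$ if $p>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mean value theorem,
\[
\abs{\phi(u,y)}\leq p\abs{y}(\abs{u}+\abs{y})^{p-1}+\abs{y}^p\leq\frac\kappa4\abs{y}(\abs{u}\vee\abs{y})^{p-1}.
\]
Applying this at $\bar u$ gives (ii). If $u\neq\bar u$, then $\abs{\bar u}\leq\abs{u}$ and $\abs{y}\leq\eps\abs{u}/\kappa$. Both $\abs{\phi(u,y)}$ and $\abs{\phi(\bar u,y)}$ are then at most $\frac\eps4\abs{u}^p$, which gives (i).

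For (iii), note that $h(\cdot,y)$ is continuous, and constant on each side of the clipping interval. Inside that interval, except at finitely many points, its derivative is $p(\chi(u-y)-\chi(u))$, where $\chi(t)=\sgn(t)\abs{t}^{p-1}$. If $p\leq2$, then $\abs{\chi(u-y)-\chi(u)}\leq2\abs{y}^{p-1}$. If $p>2$, multiplying the bounds $\abs{u}\leq\kappa\abs{y}/\eps$ and $\abs{u}\leq\eps r$ gives $u^2\leq\kappa r\abs{y}$. Hence
\[
\abs{\chi(u-y)-\chi(u)}\lesssim\abs{y}^{p-1}+\abs{y}\abs{u}^{p-2}\lesssim\abs{y}^{p-1}+r^{p/2-1}\abs{y}^{p/2}\leq r^{p-1}c(y).\qedhere
\]
\end{proof}

\section{Removing the Link Function}\label{sec:lip}

The next lemma is a contraction principle that holds uniformly over $\lip_1$.

\begin{lemma}\label{lem:contraction}
Let $T\subseteq[-r,r]^m$ be nonempty and compact, and let $M_k=\max_{t\in T}\abs{t_k}$. For each $k\in[m]$, let $\psi_k$ be $\beta_k$-Lipschitz on $[-M_k,M_k]$ with $\psi_k(0)=0$. Then for every integer $K\geq1$,
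\[
\E\sup_{f\in\lip_1,\,t\in T}\abs[\Big]{\sum_kg_k\psi_k(f(t_k))}\lesssim K^{5/2}\omega+2^{-K}r\sum_k\beta_k,\qquad\text{where }\omega=\E\sup_{t\in T}\abs[\Big]{\sum_kg_k\beta_kt_k}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the linear space of continuous functions on $[-r,r]$ that vanish at $0$ and are affine between consecutive points of the grid $2^{-K}r\mathbb Z$. Interpolating $f\in\lip_1$ on this grid keeps it $1$-Lipschitz and changes its values by at most $2^{-K}r$. At the cost of the second term in the bound, we may therefore restrict $f$ to the set $\mathcal P_1$ of $1$-Lipschitz members of $\mathcal P$.

Define a linear map $\Phi$ from $\mathcal P$ to a Euclidean space by
\[
(\Phi f)_{s,j}=\frac{f(js)-f((j-1)s)}{js},\qquad s\in\{\pm2^{-l}r:0\leq l\leq K\},\quad1\leq j\leq r/\abs{s}.
\]
We claim that
\begin{equation}\label{eqn:Phi}
\norm{\Phi f}_1\lesssim K^2\quad(f\in\mathcal P_1),\qquad\qquad\abs{f(z)}\leq\sqrt K\,\abs{z}\,\norm{\Phi f}_2\quad(f\in\mathcal P,\ \abs{z}\leq r).
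\end{equation}
The first bound follows by summing $\abs{(\Phi f)_{s,j}}\leq1/j$. For the second, it suffices to consider nonzero grid points $z$, since $\abs{f}$ is convex and $\abs{z}$ is affine on each cell. The binary expansion of $\abs{z}/r$ writes $z=s_1+\dots+s_q$, where $q\leq K$ and the $s_i$ are step sizes as above, of one sign and strictly decreasing length. Each partial sum $s_1+\dots+s_i$ equals $j_is_i$ for a positive integer $j_i$, and $\abs{j_is_i}\leq\abs{z}$. By telescoping, $f(z)=\sum_ij_is_i(\Phi f)_{s_i,j_i}$, and Cauchy--Schwarz proves the claim.

Let $\rho=\max_{t\in T}(\sum_k\beta_k^2t_k^2)^{1/2}$. Since $\E\abs{\sum_kg_k\beta_kt_k}=\sqrt{2/\pi}\,(\sum_k\beta_k^2t_k^2)^{1/2}$ for each $t$, we have $\rho\lesssim\omega$. With $g'$ an independent standard Gaussian vector, define two processes on $\mathcal P_1\times T$:
\[
X_{f,t}=\sum_kg_k\psi_k(f(t_k)),\qquad Y_{f,t}=\sqrt2\sum_kg_k\beta_kt_k+\sqrt{2K}\,\rho\,\inner{g'}{\Phi f}.
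\]
Applying \eqref{eqn:Phi} to $f-\tilde f$ gives $\abs{f(t_k)-\tilde f(\tilde t_k)}\leq\abs{t_k-\tilde t_k}+\sqrt K\abs{t_k}\norm{\Phi f-\Phi\tilde f}_2$. Therefore
\[
\E(X_{f,t}-X_{\tilde f,\tilde t})^2\leq2\sum_k\beta_k^2(t_k-\tilde t_k)^2+2K\rho^2\norm{\Phi f-\Phi\tilde f}_2^2=\E(Y_{f,t}-Y_{\tilde f,\tilde t})^2.
\]
The coordinatewise bound $\abs{(\Phi f)_{s,j}}\leq1/j$ holds for every $f\in\mathcal P_1$, so $\E\sup_f\inner{g'}{\Phi f}\leq\sum_{s,j}\E\abs{g'_{s,j}}/j\lesssim K^2$. By \ref{G:SF},
\[
\E\sup X\leq\E\sup Y\lesssim\omega+K^{5/2}\rho\lesssim K^{5/2}\omega.
\]
Finally, $X$ is symmetric and vanishes at $f=0$, so $\E\sup\abs{X}\leq2\E\sup X$.
\end{proof}

\section{Bounding the Linear Process}\label{sec:linear}

Let $S$ be the matrix of Algorithm~\ref{alg:main}. From now on, write
\[
y=Sb,\qquad c_k=c(y_k),\qquad\sigma=\frac dm,\qquad\gamma=\frac{\sqrt d}{m^{1/(p\vee2)}}.
\]
By \eqref{eqn:lewis}, $(SAx)_k=\sigma^{1/p}\inner{v_{i_k}}{x}$.

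\begin{lemma}\label{lem:linear}
If $\norm{b}_p=1$ and $m\geq d$, then
\[
\E_{S,g}\ \sup_{\norm{Ax}_p\leq1}\abs[\Big]{\sum_kg_kc_k(SAx)_k}\lesssim\gamma L.
\]
Moreover, if $p>2$, then $\norm{SAx}_\infty\leq\gamma\norm{Ax}_p$ for every $x$ and every outcome of $S$.
\end{lemma}

\begin{proof}
The sum equals $\inner{Z}{x}$, where $Z=\sigma^{1/p}\sum_kg_kc_kv_{i_k}$. Let $\norm{Ax}_p\leq1$ and put $t_j=\inner{v_j}{x}$ for $j\in[n]$, so that $\sum_jw_j\abs{t_j}^p\leq1$. Recall that $\E\norm{y}_p^p=1$.

\medskip\noindent\textbf{Case 1.} $p>2$. By \eqref{eqn:lewis} and H\"older's inequality, $\norm{x}_2^2=\sum_jw_jt_j^2\leq d^{1-2/p}$. Thus $\sigma^{1/p}\norm{x}_2\leq\gamma$, which proves the last assertion. Since $2p-2\geq p$, it also gives
\[
\E_g\sup_x\abs{\inner{Z}{x}}\leq\gamma\E_g\norm[\Big]{\sum_kg_kc_kv_{i_k}}_2\leq\gamma\Big(\sum_kc_k^2\Big)^{1/2}\leq\gamma\big(\norm{y}_p^{p-1}+\norm{y}_p^{p/2}\big).
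\]
By Jensen's inequality, the expectation over $S$ is at most $2\gamma$.

\medskip\noindent\textbf{Case 2.} $1\leq p\leq2$. Here $\sigma=\gamma^2\leq1$. Put $P_{jk}=\inner{v_j}{v_{i_k}}^2\in[0,1]$ and $D=\max_j\sigma\sum_kP_{jk}$. By \eqref{eqn:lewis}, $\sum_jw_jP_{jk}=1$ and $\E P_{jk}=1/d$. Using $e^z\leq1+2z$ on $[0,1]$ and independence over $k$, we get $\E e^D\leq n(1+2/m)^m\leq e^2n$. Hence $\E D\leq2+\ln n$.

Condition on $S$. The variable $\inner{Z}{v_j}$ is Gaussian with variance $V_j=\sigma^{2/p}\sum_kP_{jk}\abs{y_k}^{2p-2}$. By \ref{G:max}, there is a random variable $G\geq0$ with $\E_gG\lesssim\sqrt L$ such that $\abs{\inner{Z}{v_j}}\leq G\sqrt{V_j}$ for all $j$. Since $x=\sum_jw_jt_jv_j$, Cauchy--Schwarz and $\sum_jw_j\abs{t_j}^p\leq1$ give
\[
\abs{\inner{Z}{x}}\leq G\sum_jw_j\sqrt{V_j}\,\abs{t_j}\leq G\Big(\sum_jw_jV_j\abs{t_j}^{2-p}\Big)^{1/2}.
\]
The exponents $2p-2$ and $2-p$ are nonnegative and add up to $p$, so
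\begin{align*}
\sum_jw_jV_j\abs{t_j}^{2-p}&=\sigma\sum_{j,k}w_jP_{jk}\abs{y_k}^{2p-2}\big(\sigma^{1/p}\abs{t_j}\big)^{2-p}\\
&\leq\sigma\sum_{j,k}w_jP_{jk}\big(\abs{y_k}^p+\sigma\abs{t_j}^p\big)\leq\sigma\big(\norm{y}_p^p+D\big).
\end{align*}
This bound does not depend on $x$. Taking expectations over $g$ and then over $S$, we obtain $\E\sup_x\abs{\inner{Z}{x}}\lesssim\sqrt{L}\sqrt{\sigma(3+\ln n)}\lesssim\gamma L$.
\end{proof}

\section{Proof of the Main Error Bound}\label{sec:error}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $\Delta(f,x)=H(Sf(Ax),Sb)-H(f(Ax),b)$. By \eqref{eqn:split} and Lemma~\ref{lem:cross}(i), the left-hand side of \eqref{eqn:error} is at most $\abs{\Delta(f,x)}+\frac\eps2\norm{Ax}_p^p$. If $b=0$, then $\Delta=0$ and we are done. Otherwise we may assume that $\norm{b}_p=1$. Indeed, for $s>0$, replacing $(b,x,f)$ by $(b/s,\,x/s,\,f(s\,\cdot)/s)$ preserves $\lip_1$ and divides both sides of \eqref{eqn:error} by $s^p$.

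The hypotheses on $m$ give $1/n\leq\gamma\leq\eps/(C_pL^{9/2})$. In particular, $\gamma\leq\eps$ and $m>d$. We shall prove that
\begin{equation}\label{eqn:ratio}
\E\sup_{f\in\lip_1,\,x\in\R^d}\frac{\abs{\Delta(f,x)}}{1+\norm{Ax}_p^p}\lesssim\gamma L^{9/2},
\end{equation}
with a hidden constant independent of $C_p$. For $C_p$ large enough, Markov's inequality then shows that the supremum is at most $\eps/2$ with probability at least $0.9$, which proves the theorem.

For $r\geq1$, let $E(r)$ be the expected supremum of $\abs{\Delta(f,x)}$ over $f\in\lip_1$ and $\norm{Ax}_p\leq r$. Apply \ref{G:sym} to the functions $\varphi(i)=(\sigma/w_i)\,h(f(a_i^\top x),b_i)$. This gives
\[
E(r)\lesssim\E_S\E_g\sup_{f\in\lip_1,\,t\in T}\abs[\Big]{\sum_kg_k\psi_k(f(t_k))},
\]
where $\psi_k(u)=h(\lambda_ku,y_k)$ and $T=\{(a_{i_k}^\top x)_{k\in[m]}:\norm{Ax}_p\leq r\}\subseteq[-r,r]^m$. If $p>2$, the last assertion of Lemma~\ref{lem:linear} shows that $\lambda_k\abs{t_k}\leq\gamma r\leq\eps r$ for $t\in T$. So for every $p\geq1$, Lemma~\ref{lem:cross}(iii) allows us to apply Lemma~\ref{lem:contraction}, conditionally on $S$, with $\beta_k$ a constant multiple of $r^{p-1}\lambda_kc_k$. Together with Lemma~\ref{lem:linear}, this yields
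\[
E(r)\lesssim r^p\Big(K^{5/2}\gamma L+2^{-K}\E\sum_k\lambda_kc_k\Big).
\]
Since $c_k\leq2(1\vee\abs{y_k})^{p-1}$, we have $\lambda_kc_k\leq2(\lambda_k^p+1+\abs{y_k}^p)$. Also $\E\sum_k\lambda_k^p=n$, so $\E\sum_k\lambda_kc_k\leq2(n+m+1)\lesssim n$. Choosing $K=\lceil2\log_2n\rceil$ makes the second term in the parentheses $O(1/n)=O(\gamma)$. This proves the first of the two bounds
\[
E(r)\lesssim r^p\gamma L^{7/2},\qquad E(r)\lesssim\eps^{1-p},
\]
and the second follows from Lemma~\ref{lem:cross}(ii) and $\E\norm{y}_p^p=1$.

Given $x$, the least $r\in\{1,2,4,\dots\}$ with $\norm{Ax}_p\leq r$ satisfies $1+\norm{Ax}_p^p\geq(r/2)^p$. The left-hand side of \eqref{eqn:ratio} is therefore at most $\sum_r(2/r)^pE(r)$, summed over these values of $r$. We use the first bound for the $O(L)$ terms with $r\leq1/\gamma$ and the second bound for the rest. As $\gamma\leq\eps$,
\[
\sum_r(2/r)^pE(r)\lesssim\gamma L^{9/2}+\eps^{1-p}\gamma^p\lesssim\gamma L^{9/2}.\qedhere
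\]
\end{proof}

\end{document}
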